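\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{\bf On Darboux integrable cutoffs of two-dimensional Toda-type lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The article deals with finite-field reductions of the Ferapontov--Shabat--Yamilov and Habibullin--Poptsova lattices. For constant boundary values their characteristic integrals are known to follow from the Lax pair. We consider reductions with one open end and a general nonlinear equation at the other end. Such a reduction is shown to be Darboux integrable if and only if its continuation along the lattice terminates, so that the Lax pair algorithm applies in every integrable case. We also list all Darboux integrable reductions with at least three fields and nearest-neighbour end equations, assuming neither quasilinearity nor autonomy. For each system of the list a basis of all characteristic integrals is constructed.
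\end{abstract}

\textbf{Keywords:} Darboux integrability, cutoff conditions, characteristic integrals, Lax pairs, Laplace sequence, Goursat equation

\section{Introduction}

Two-dimensional lattices of Toda type serve as dressing chains for systems of Davey--Stewartson type \cite{SY97}, and their finite-field reductions are a source of explicit solutions. The model case goes back to Darboux \cite{Darboux}. The Laplace invariants of a linear hyperbolic equation obey the lattice
\begin{equation}\label{Toda}
(\log k_n)_{xy}=k_{n+1}-2k_n+k_{n-1}.
\end{equation}
When their sequence breaks off on both sides, the remaining system has complete sets of integrals along both characteristics. Habibullin \cite{H13} turned the existence of such reductions into an integrability test. In the numbering of \cite{HS}, the last two quasilinear lattices passing this test are
\begin{itemize}
\item[$(E6)$] $u_{n,xy}=\alpha_n(u)\,u_{n,x}u_{n,y},\qquad \alpha_n(u)=\dfrac1{u_n-u_{n-1}}-\dfrac1{u_{n+1}-u_n}$,
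\item[$(E7)$] $v_{n,xy}=\alpha_n(v)(v_{n,x}+v_n^2-1)(v_{n,y}+v_n^2-1)-2v_n(v_{n,x}+v_{n,y}+v_n^2-1)$.
\end{itemize}
The first is due to Ferapontov \cite{F97} and to Shabat and Yamilov \cite{SY97}. The second was found in \cite{HP18}.

Reductions with constant boundary values were studied by means of characteristic algebras in \cite{HP17,HP18,HK20}. Demskoi \cite{D10} obtained integrals of $(E6)$ for $u_0=0$, $u_{m+1}=\infty$. He also gave one further two-component reduction and suggested that analogues of the series $B$ and $C$ exist. Habibullin and Sakieva \cite{HS}, developing the approach of Smirnov \cite{Sm15}, derived complete sets of integrals from the Lax pair. They treated $(E6)$ with any constants $u_0,u_{m+1}$ and $(E7)$ with $v_0,v_{m+1}\in\{1,-1\}$. Later Demskoi \cite{D25} found a recurrence for the integrals and the general solution of $(E6)$, again for constant boundary values. A symmetry approach to boundary conditions for two-dimensional chains is developed in \cite{GH97}.

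The works \cite{D10,HS,D25} start from a given cutoff and prove that it is integrable. Our aim is to obtain conditions that are necessary as well as sufficient, and to find all the integrals. There are three results.
\begin{itemize}
\item Let $u_0=\varphi(x)$, and let the last equation be an arbitrary function of $x$, $y$, the fields and their first derivatives other than $u_{1,y}$. Then the reduction is Darboux integrable exactly when its continuation along the lattice terminates (Theorem~2). This parallels the Laplace criterion for scalar equations (see \cite{ZS01}).
\item For three series of reductions, with arbitrary functions of $x$ or of $y$ as boundary values, we construct a basis of all integrals (Theorem~3). The systems of \cite{HS} form the constant case of the first series.
\item For $m\ge3$ these series exhaust the Darboux integrable cutoffs with nearest-neighbour end equations, whatever their dependence on $x$, $y$ and on the first derivatives of the end field (Theorem~4).
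\end{itemize}

The article is arranged as follows. Section~2 contains the definitions. In Section~3 the generating function of \cite{HS} is extended to all terminating chains. Theorems 2, 3 and 4 are proved in Sections 4, 5 and 6 respectively. In Section~7 the results are carried over to $(E7)$.

\section{Complete sets and bases of characteristic integrals}

Consider a hyperbolic system
\begin{equation}\label{sys}
u_{i,xy}=F_i(x,y,u,u_x,u_y),\qquad i=1,\dots,m.
\end{equation}
We work over $\mathbb C$ near a generic point. A function is a meromorphic germ in finitely many variables. We write $D=D_x$, $u_{i,[j]}=D^ju_i$, $p_i=u_{i,x}$, $q_i=u_{i,y}$, and denote by $\F$ the field of functions of $x$, $y$ and the $u_{i,[j]}$.

A $y$-integral is a function $I$ with $D_yI=0$ by virtue of \eqref{sys}. It cannot contain $y$-derivatives, so it lies in $\F$. Integrals $I_1,\dots,I_m$ of orders $l_1,\dots,l_m$ form a \emph{complete set} if
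\begin{equation}\label{det}
\det\left(\pa I_j/\pa u_{i,[l_j]}\right)\ne0 .
\end{equation}
The system is \emph{Darboux integrable} if it has complete sets of both $y$- and $x$-integrals. We call a complete set a \emph{basis} if every $y$-integral is a function of $x$ and the $D^jI_i$.

On $\F$ the operator $D_y$ is a vector field depending on the parameters $q_i$. The \emph{characteristic algebra} $\Lc$ is the $\F$-span of its values at numerical $q_i$ and of their iterated commutators. It annihilates $x$ and all $y$-integrals. The following criterion is well known \cite{ZMHS}.

\medskip
{\bf Theorem 1.} {\it A complete set of $y$-integrals exists if and only if $\dim\Lc<\infty$.}
\medskip

We recall the reason, which is not affected by the presence of $x,y$ in \eqref{sys}. The algebra $\Lc$ acts on functions of order at most $l$ for every $l$. Once the rank of this action has stabilized, the Frobenius theorem gives $m$ integrals satisfying \eqref{det}. Conversely, \eqref{det} shows that $x$, $y$ and the $D^jI_i$ are completed to a coordinate system by $l_1+\dots+l_m$ further variables. Therefore
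\begin{equation}\label{bound}
\dim\Lc\le 1+l_1+\dots+l_m,
\end{equation}
and in the case of equality the set is a basis.

The same count shows that, if a complete set exists, every unknown $u=u_i$ satisfies a relation
\begin{equation}\label{ode}
u_{[s]}=\Phi(x,y,u,\dots,u_{[s-1]};\,I_1,\dots,I_m,DI_1,\dots).
\end{equation}
We take $s$ minimal, so that the arguments of $\Phi$ are independent. In particular, if the integrals do not contain $y$, then neither does $\Phi$. Applying $D_y$ we obtain a linear equation for $q=u_y$:
\begin{equation}\label{lin}
D^sq=\Phi_y+\sum_{j<s}\Phi_{u_{[j]}}D^jq .
\end{equation}

An illustration is the equation of Goursat \cite{Goursat}
\begin{equation}\label{G}
u_{xy}=u_xu_y\Big(\frac1{u-x}+\frac1{u-y}\Big),
\end{equation}
which has the $y$-integral $u_{xx}/u_x-(2u_x-1)/(u-x)$. It is the lattice $(E6)$ with $u_0=x$, $u_2=y$, which suggests that boundary values need not be constant.

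\section{On the generating function of integrals for a terminating chain}

The lattice $(E6)$ is invariant under $x\leftrightarrow y$, under $n\to-n$, and under a common M\"obius transformation of all fields. We regard $\infty$ as a constant value, which can be made finite by such a transformation.

Let $u_0,\dots,u_N$ be functions of the dynamical variables of some system \eqref{sys}. We call them a \emph{terminating chain} if they satisfy $(E6)$ with $p_nq_n\ne0$ for $0<n<N$, while
\[
p_0q_0=p_Nq_N=0 .
\]
The Lax pair of $(E6)$, credited in \cite{HS} to Ferapontov, is
\begin{equation}\label{Lax}
\psi_{n,x}=a_n(\psi_{n+1}-\psi_n),\qquad \psi_{n,y}=b_n(\psi_n-\psi_{n-1}),
\end{equation}
where $a_n=p_n/\Delta_{n+1}$, $b_n=q_n/\Delta_n$ and $\Delta_n=u_n-u_{n-1}$. For $0<n<N$ the lattice gives the Volterra equations
\begin{equation}\label{Volt}
D_ya_n=a_n(b_n-b_{n+1}),\qquad Db_n=b_n(a_{n-1}-a_n).
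\end{equation}
The end conditions give $D_ya_0=-a_0b_1$ and $Db_N=a_{N-1}b_N$. Put $k_0=k_N=0$ and
\[
k_n=a_nb_n\quad(0<n<N),\qquad r_n=a_{n-1}-\sum_{i=1}^{n-1}D\log a_i\quad(1\le n\le N).
\]
Then
\begin{equation}\label{rk}
D\log k_n=r_n-r_{n+1},\qquad D_yr_n=k_{n-1}-k_n-Db_1 .
\end{equation}
Thus the $k_n$ satisfy \eqref{Toda}. This is the Miura-type transformation of \cite{SY97}.

Let $\gamma$ be any function with $D_y\gamma=Db_1$, and set
\begin{equation}\label{L}
L=(D+s_N)\cdots(D+s_1),\qquad s_n=r_n+\gamma .
\end{equation}
When $D_y$ is applied to the coefficients of $L$, each $k_n$ enters through the factor $k_n(D+s_n)-(D+s_{n+1})k_n$. This factor vanishes by \eqref{rk}, so all coefficients of $L$ are $y$-integrals. We use this in three ways, labelled by a number $\nu$.

\emph{The case $\nu=2$, available for every terminating chain.} Take $\gamma=-\frac1N\sum r_n$. For $3\le l\le N+1$ let $I_l$ be the coefficient of $D^{N+1-l}$ in $L$. Derivatives of order $l$ of $u_1,\dots,u_{N-1}$ occur in it only through $\sum_n\binom{N-n}{l-2}D^{l-2}s_n$. Since $r_n=-\sum_{0<i<n}u_{i,xx}/p_i$ up to terms of first order, we get
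\[
p_n\frac{\pa I_l}{\pa u_{n,[l]}}=\frac{N-n}{N}\binom N{l-1}-\binom{N-n}{l-1}.
\]

\emph{The case $\nu=1$, available if $q_0=0$.} Take $\gamma=D\log\Delta_1$ and define $I_l$ in the same way for $2\le l\le N$. Now $\gamma$ is of first order, so $p_n\,\pa I_l/\pa u_{n,[l]}=-\binom{N-n}{l-1}$.

\emph{The case $\nu=0$, available if $q_0=q_N=0$.} By \eqref{Volt}, $J=a_1\cdots a_{N-1}/\Delta_1$ is a $y$-integral. Define operators $\Lambda$ and $R$ by
\[
\Lambda=(1+a_{N-1}^{-1}D)\cdots(1+a_1^{-1}D)=1+RD,
\]
so that $\psi_N=\Lambda\psi_1$ in \eqref{Lax}. The identity $D(1+a^{-1}D)=(D+a)a^{-1}D$ gives $D\Lambda=SD$, where
\[
S=1+DR=(a_1\cdots a_{N-1})^{-1}(D+r_N)\cdots(D+r_2).
\]
With $\gamma=D\log\Delta_1$ we therefore have the operator identity
\[
J^{-1}L=S(D+a_0)\Delta_1=D(\Lambda\Delta_1+Rp_0)+p_0 .
\]
Hence the coefficients of $\Lambda\Delta_1+Rp_0$ are $y$-integrals. Let $I_l$ be the coefficient of $D^{N-l}$, $1\le l\le N-1$. In particular $I_1=J^{-1}$. For $l\ge2$ a derivative of order $l$ arises only when $l-1$ of the $N-1-n$ operators $D$ standing to the left of $a_n^{-1}$ act on this factor. Thus for all $l$ we have $p_n\,\pa I_l/\pa u_{n,[l]}=-J^{-1}\binom{N-1-n}{l-1}$.

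The three computations can be stated together.

\medskip
{\bf Lemma 1.} {\it In each case the $y$-integrals $I_l$, $\nu+1\le l\le\nu+N-1$, have order $l$ in $u_1,\dots,u_{N-1}$. Up to a non-zero factor independent of $n$,
\[
p_n\frac{\pa I_l}{\pa u_{n,[l]}}=\omega_\nu(n)\pi_l(n),\qquad \omega_0=1,\quad\omega_1=N-n,\quad\omega_2=n(N-n),
\]
where $\pi_l$ is a polynomial of degree exactly $l-1-\nu$. In particular, this square matrix is non-degenerate.}

\section{Reductions with a general end equation}

Let $m\ge2$, and let $\varphi(x)$ be any function, possibly constant. Consider the system
\begin{equation}\label{gen}
\begin{aligned}
&u_{n,xy}=\alpha_np_nq_n,\qquad 1\le n<m,\qquad u_0=\varphi(x),\\
&u_{m,xy}=F(x,y,u_1,\dots,u_m,p_1,\dots,p_m,q_2,\dots,q_m)
\end{aligned}
\end{equation}
with an arbitrary function $F$. As long as $p_nq_n\neq0$, equation $(E6)$ can be solved for $u_{n+1}$. This defines $u_{m+1},u_{m+2},\dots$ as functions of the dynamical variables of \eqref{gen}. We say that the continuation \emph{terminates} if $p_Nq_N=0$ for some $N>m$.

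\medskip
{\bf Theorem 2.} {\it The following conditions are equivalent:
\begin{itemize}
\item[(a)] the system \eqref{gen} has a complete set of $y$-integrals;
\item[(b)] its continuation terminates;
\item[(c)] it is Darboux integrable.
\end{itemize}}

The proof uses Gabber's theorem \cite{Gabber} in the following form. Let $\mathcal R$ be a filtered $\mathbb Q$-algebra such that $\operatorname{gr}\mathcal R$ is commutative and Noetherian, and let $\mathcal J$ be a left ideal. Then the radical of $\operatorname{gr}\mathcal J$ is closed under the Poisson bracket.

\emph{Proof.} Clearly (c) implies (a).

Assume (b) and take the integrals with $\nu=2$. By Lemma~1, the expressions for $D^{N+1-l}I_l$ can be solved for $D^{N+1}u_1,\dots,D^{N+1}u_{N-1}$. The $x$-derivatives of $u_0$ and $u_N$ are $y$-integrals or zero. Hence the field generated by all $y$-integrals and by the finitely many functions $D^ju_n$, $0\le j,n\le N$, is invariant under $D$. It therefore contains all the $u_{i,[j]}$. An element of $\Lc$ is thus determined by its values on $y$ and on these finitely many functions, in which $y$-derivatives are treated as parameters. So $\dim\Lc<\infty$, and Theorem~1 applies. The notion of a terminating chain is symmetric in $x$ and $y$, and (c) follows.

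Now assume (a). Since $F$ does not contain $q_1$, on $\F$ we have $D_y=q_1Y_1+Y'$. Here $Y_1$ acts only on the variables $u_{1,[j]}$, while $Y'$ annihilates them and does not contain $q_1$. The function $c=p_1/(\Delta_1\Delta_2)$ satisfies $Y_1c=0$. As $[D,Y_1]=-\alpha_1p_1Y_1$, we also have $Y_1D^jc=0$. Replace the variables $u_{1,[j]}$ by $z=1/\Delta_1$ and $c,Dc,\dots$. Then $Y_1$ is proportional to $\pa_z$, and
\[
Dz=\varphi'z^2+c-c(u_2-\varphi)z .
\]
It follows that the operator $D-\varphi'z$ preserves the functions that are affine in $z$. Put
\[
g_j=(D-\varphi'z)^jz,\qquad j\ge0 .
\]
Then $\pa_z^2g_j=0$. Also $Y'g_j=0$, because in the original variables $g_j$ contains only $x$ and the $u_{1,[i]}$.

Let $\mathcal R$ be the ring of differential operators generated by $\F$ and $\Lc$, filtered by order. By (a), $\operatorname{gr}\mathcal R$ is a polynomial ring over $\F$ in finitely many variables. Let $\mathcal J$ be the left ideal of operators annihilating all the $g_j$. The radical of $\operatorname{gr}\mathcal J$ contains the symbols of $Y_1$ and of all values of $Y'$. By Gabber's theorem it contains the symbols of all their commutators, and hence all of $\Lc$. Consequently $\dim_\F\mathcal R/\mathcal J<\infty$.

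On $\F$, each $D_y^i$ is a linear combination of elements of $\mathcal R$, with coefficients that may contain $y$-derivatives. Therefore the infinite matrix $(D_y^ig_j)$ has finite rank.

Introduce a non-local variable $\tau$ by $D\tau=-p_1z\tau$. Then $D^j\tau=(\tau/z)g_j$, and by the Leibniz rule
\[
\tau_n:=\det(D_y^iD^j\tau)_{0\le i,j<n}=(\tau/z)^n\det(D_y^ig_j)_{0\le i,j<n}.
\]
So $\tau_n=0$ for large $n$. On the other hand, with $\tau_0=1$ we have Darboux's identity \cite{Darboux}
\[
DD_y\log\tau_n=\tau_{n+1}\tau_{n-1}/\tau_n^2 ,
\]
and $DD_y\log\tau_1=-D_y(p_1z)=k_1$. Suppose that the continuation does not terminate. Then all $k_n$ with $n\ge1$ are non-zero and satisfy \eqref{Toda} with $k_0=0$. By induction, $\tau_{n+1}=k_n\tau_n^2/\tau_{n-1}\ne0$ and $DD_y\log\tau_{n+1}=k_{n+1}$ for all $n$. This contradiction proves (b). \qed

\medskip
{\bf Example 1.} Let $m\ge4$ and $s=1$ or $s=2$. Take the end equation
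\[
u_{m,xy}=\frac{u_{m,x}u_{m,y}}{u_m-u_{m-1}}-\frac{(u_m-u_{m-1})\,u_{m-s,x}u_{m-s,y}}{(u_{m-s}-u_{m-s-1})(u_{m-s+1}-u_{m-s})}.
\]
It says that $k_m=k_{m-s}$. If the continuation did not terminate, \eqref{Toda} would give $k_{2m-s-n}=k_n$. Then $k_{2m-s}=k_0=0$, which is impossible. Hence both series are Darboux integrable. The two-component example of \cite{D10} comes from a similar symmetry of the determinants $\tau_n$.

\section{Reductions of the types A, B and C}

Let $m\ge2$, and impose on $(E6)$, $1\le n\le m$, one of the following conditions:
\begin{itemize}
\item[$(A)$] $u_0=\varphi,\quad u_{m+1}=\chi$;
\item[$(B)$] $u_0=\varphi,\quad u_{m+1}=-u_m$;
\item[$(C)$] $u_0=\varphi,\quad u_{m+1}=u_{m-1}$.
\end{itemize}
Each of $\varphi,\chi$ is an arbitrary function either of $x$ alone or of $y$ alone.

System $(A)$ is a terminating chain with $N=m+1$. As in the usual folding of Toda systems, $(B)$ and $(C)$ extend to terminating chains. For $(B)$ take $N=2m+1$ and $u_{N-n}=-u_n$. For $(C)$ take $N=2m$ and $u_{N-n}=u_n$. Let $\nu$ be the number of the ends $u_0,u_N$ that depend on $y$. If $\nu=1$, we number the fields so that $q_0=0$. Let $d_1,\dots,d_m$ be the exponents of the corresponding simple Lie algebra: $d_j=j$ for $(A)$, and $d_j=2j-1$ for $(B)$ and $(C)$.

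\medskip
{\bf Theorem 3.} {\it The systems $(A)$, $(B)$, $(C)$ are Darboux integrable. The functions $I_{d_1+\nu},\dots,I_{d_m+\nu}$ of Lemma~1 form a basis of $y$-integrals, and
\[
\dim\Lc=1+d_1+\dots+d_m+\nu m .
\]
The same holds with $x$ and $y$ interchanged.}
\medskip

\emph{Proof.} For $(A)$ the set is complete by Lemma~1. For $(B)$ and $(C)$ we have $\nu\in\{0,2\}$, and so $\omega_\nu(N-n)=\omega_\nu(n)$. Up to non-zero factors in rows and columns, the entries of \eqref{det} are $\pi_l(n)+\pi_l(N-n)$ with $l=2j-1+\nu$. These are polynomials of degree exactly $j-1$ in $(n-N/2)^2$. The latter takes distinct values at $n=1,\dots,m$, so the set is complete.

By \eqref{bound} it remains to bound $\dim\Lc$ from below. Put $\rho_n=D\log k_n=u_{n,xx}/p_n+\dots$ and take $x,y,u_n,p_n,D^j\rho_n$, $1\le n\le m$, as coordinates. Then
\[
D_y=\pa_y+\sum_{j=1}^mk_j(Q_j+X_j),\qquad Q_j=\frac{\Delta_j\Delta_{j+1}}{p_j}\pa_{u_j}+(\Delta_{j+1}-\Delta_j)\pa_{p_j}.
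\]
The fields $X_j$ involve only the variables $D^i\rho_n$. They are the characteristic fields of \eqref{Toda} with $k_0=0$ and with $k_{m+1}$ equal to $0$, $k_m$ or $k_{m-1}$. This is the Toda system of a simple Lie algebra with exponents $d_j$.

It is classical that such $X_j$ and their commutators span, over functions, a space whose dimension is the number $\sum d_j$ of positive roots \cite{SY81,LSS82,FF96}. So it suffices to find $\nu m$ independent elements of $\Lc$ that involve only $\pa_{u_n},\pa_{p_n}$. For $\nu=0$ there is nothing to prove. Let $\nu>0$ and, reversing the numbering if necessary, let $\varphi_y\ne0$. Then $[\pa_y,Q_1]$ is a non-zero multiple of
\[
V=\frac{\Delta_2}{p_1}\pa_{u_1}-\pa_{p_1}.
\]
Hence $\Lc$ contains $V$, its iterated commutators with the $Q_j$, and the commutators of these fields with each other.

\emph{Type $(A)$.} For fixed $x,y$ write $\Delta_n=\xi_n\eta_n$ and $p_n=\xi_n\eta_{n+1}$. The point $(\xi,\eta)\in\mathbb C^{2N}$ lies on the quadric $\sum\xi_n\eta_n=\chi-\varphi$ and is defined up to the scaling $(\lambda\xi,\lambda^{-1}\eta)$. The field $Q_j$ lifts to $\xi_{j+1}\pa_{\xi_j}-\eta_j\pa_{\eta_{j+1}}$. Put
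\[
V_j=\xi_j\pa_{\eta_1}-\xi_1\pa_{\eta_j},\qquad 2\le j\le N .
\]
Then $V_2$ projects to $\xi_1^2V$, and $[Q_j,V_j]=V_{j+1}$. These $m$ fields are independent modulo the scaling, which settles $\nu=1$.

For $\nu=2$ the other end gives in the same way the fields $V'_j=\eta_j\pa_{\xi_N}-\eta_N\pa_{\xi_j}$, $j<N$. The form $\sum\eta_nd\xi_n$ vanishes on all the $V_j$ and $V_j'$, and equals $\Delta_1+\Delta_N\ne0$ on $[V_N,V_1']$. So these $2m+1$ fields span the tangent space of the quadric, and their projections have rank $2m$.

\emph{Types $(B)$ and $(C)$, $\nu=2$.} Use the same variables for the unfolded chain. By its symmetry the scaling can be fixed so that $\eta_n=(-1)^n\xi_{N+1-n}$. Then $\xi$ ranges over a quadric in $\mathbb C^{2m+1}$ or over $\mathbb C^{2m}$, and locally parametrizes the variables $u_n,p_n$. Write $\pa_i=\pa/\pa\xi_i$. We have
\[
Q_1=\xi_2\pa_1+\xi_N\pa_{N-1},\qquad Q:=Q_2+\dots+Q_m=\sum_{j=2}^{N-2}\xi_{j+1}\pa_j .
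\]
Put $U_i=\xi_1\pa_i+(-1)^{N-1-i}\xi_{N+1-i}\pa_N$ for $2\le i\le N-1$. The field $V$ is proportional to $U_{N-1}$, and
\[
[Q,U_i]=-U_{i-1}\ \ (i\ge3),\qquad [Q_1,U_2]\xi_1=-\xi_1,\qquad [U_2,U_{N-1}]=(1+(-1)^N)\xi_1\pa_N .
\]
This gives $N-1$ independent fields for odd $N$ and $N$ for even $N$, that is, $2m$ in both cases. \qed

\medskip
{\bf Corollary 1.} {\it The complete sets of orders $1,\dots,m$ found for $(E6)$ in \cite{HS} are bases. The systems $(B)$, $(C)$, and $(A)$ with a non-constant end, cannot be reduced to $(A)$ with constant ends by a point transformation.}
\medskip

Indeed, the sets of \cite{HS} give equality in \eqref{bound}. For each of the other systems, at least one of the two characteristic algebras has dimension greater than $1+m(m+1)/2$.

\medskip
{\bf Example 2.} For $m=2$, $\varphi=x$, $\chi=y$ we obtain a two-component version of \eqref{G}:
\[
u_{1,xy}=p_1q_1\Big(\frac1{u_1-x}+\frac1{u_1-u_2}\Big),\qquad
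u_{2,xy}=p_2q_2\Big(\frac1{u_2-u_1}+\frac1{u_2-y}\Big).
\]
Here $\nu=1$, and the coefficients in \eqref{L} are
\[
s_1=\frac{p_1}{u_1-x},\qquad s_2=\frac{p_1-1}{u_1-x}+\frac{p_2}{u_2-u_1}-\frac{u_{1,xx}}{p_1},\qquad s_3=s_2-\frac{p_1}{u_2-u_1}-\frac{u_{2,xx}}{p_2}.
\]
A basis of $y$-integrals is
\[
I_2=s_1+s_2+s_3,\qquad I_3=s_1s_2+s_1s_3+s_2s_3+D(2s_1+s_2).
\]

\section{On the classification of nearest-neighbour cutoffs}

Consider a chain
\begin{equation}\label{chain}
u_{n,xy}=f_n(x,y,u_{n-1},u_n,u_{n+1},p_n,q_n),\qquad 1\le n\le m,
\end{equation}
where $f_1$ does not contain $u_0$ and $f_m$ does not contain $u_{m+1}$. We call the equations with $1<n<m$ \emph{inner} and assume that each of them depends on both neighbours. The functions $f_1,f_m$ are arbitrary. This class contains all cutoffs of $(E6)$ of the form considered in \cite{HP18,HS}.

\medskip
{\bf Theorem 4.} {\it Let $m\ge3$, and let at least one inner equation of \eqref{chain} be $(E6)$. Then \eqref{chain} is Darboux integrable if and only if it is reduced to $(A)$, $(B)$ or $(C)$ by changes $u_n\to U_n(x,y,u_n)$ and possibly a reversal of the numbering. If all inner equations are $(E6)$, these changes can be taken to be one M\"obius transformation with constant coefficients.}
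\medskip

Sufficiency is Theorem~3. From now on \eqref{chain} is assumed to be Darboux integrable. We need two lemmas. The first is a familiar device in the study of characteristic algebras and in control theory.

\medskip
{\bf Lemma 2.} {\it Let $K$ be a field of functions, and let $\V$ be a finite-dimensional $K$-space of functions or of finite arrays of functions. Let $\nabla$ be an operator preserving $\V$. Suppose that independent variables $c_0,c_1,\dots$ satisfy $\pa_{c_j}K\subset K$ and $[\pa_{c_{j+1}},\nabla]=\pa_{c_j}$. Then all $\pa_{c_j}$ preserve $\V$.}
\medskip

Indeed, for large $j$ a basis of $\V$ does not contain $c_j$, and so $\pa_{c_j}\V\subset\V$. The commutation relation allows us to descend in $j$. In this situation we call $c_0$ a \emph{control}.

\medskip
{\bf Lemma 3.} {\it Let one of the unknowns satisfy $v_{xy}=av_xv_y$, where $a$ contains no derivatives. Let $W$ be a derivation defined on $\F$ that commutes with all $\pa/\pa v_{[j]}$. Suppose that its kernel $K$ is $D$-invariant and contains the coefficients $\Phi_{v_{[j]}}$ of equation \eqref{lin} for $v$. Then $W(Da-v_xa_v)=0$.}
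\medskip

\emph{Proof.} Put $\nabla=D+av_x$, so that $D^jv_y=v_y\nabla^j1$. Comparing the coefficients of $v_y$ in \eqref{lin}, we see that the $\nabla^j1$ span a finite-dimensional $K$-space $\V$. The variable $v_x$ is a control. So $\V$ is preserved by $[\pa_{v_x},\nabla]=\pa_v+a$, and hence by the operator of multiplication by $[\nabla,\pa_v+a]=Da-v_xa_v$. This function is therefore algebraic over $K$, and $W$ annihilates it. \qed

\medskip
In Steps 1--3, $t,u,v,w$ are consecutive unknowns, in either order, such that
\[
u_{xy}=f(x,y,t,u,v,p,q),\qquad v_{xy}=\alpha v_xv_y,\quad \alpha=\frac1{v-u}+\frac1{v-w},
\]
where $p=u_x$ and $q=u_y$. The unknown $t$ is absent if $u$ is an end field.

\medskip
\emph{Step 1: $f$ depends on $v$.} Suppose that $f_v=0$, and let $Wh=\pa_qD_yh$ for $h\in\F$. This derivation acts only on the $u_{[j]}$, and its coefficients do not contain the $v_{[j]}$. Its kernel is $D$-invariant and contains $x$, $y$, the $v_{[j]}$ and all $y$-integrals. Lemma~3 gives
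\[
0=W\Big(\frac{p}{(v-u)^2}+\frac{w_x}{(v-w)^2}\Big)=\frac{f_q}{(v-u)^2}+\frac{2p}{(v-u)^3}.
\]
This contradicts $f_v=0$.

\medskip
\emph{Step 2: for some positive integer $k$,}
\begin{equation}\label{fk}
f=pq\Big(\frac k{u-v}+b(x,y,t,u)\Big).
\end{equation}
Replace $v_x,v_{xx},\dots$ by $c,Dc,\dots$, where $c=v_x/((v-u)(v-w))$. As in Section~4, the coefficient of $v_y$ in $D_y$ becomes $\pa_v$, so the $y$-integrals do not contain $v$. Let $K\subset\F$ be the $D$-invariant field of functions not containing $v$. By \eqref{lin}, the $K$-span $\V$ of $1,q,Dq,\dots$ is finite-dimensional.

The controls are $c$, $p$ and all unknowns other than $u$ and $v$. Hence $\V$ is preserved by $[\pa_c,D]=(v-u)(v-w)\pa_v$ and by its commutator with $\pa_w$. It is thus preserved by $(v-u)\pa_v$ and $(v-u)^2\pa_v$. Removing from $D$ the terms already known to preserve $\V$, we see that $\pa_x+p\pa_u+f\pa_q$ preserves it too. With $z=1/(u-v)$ in place of $v$, the space $\V$ is invariant under
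\[
\pa_z,\qquad z\pa_z,\qquad\pa_p,\qquad \Theta=\pa_x+p\pa_u-pz^2\pa_z+f\pa_q .
\]

The first two operators are $K$-linear and $[\pa_z,z\pa_z]=\pa_z$, so $\pa_z$ is nilpotent on $\V$. Thus $\V$ consists of polynomials in $z$ and is graded by degree. In particular $f=\Theta q=\sum z^jf^{(j)}$ is a polynomial in $z$. The homogeneous parts of $\Theta$ preserve $\V$. They are
\[
\Theta_0=\pa_x+p\pa_u+f^{(0)}\pa_q,\qquad\Theta_1=z(f^{(1)}\pa_q-pz\pa_z),\qquad\Theta_j=z^jf^{(j)}\pa_q\quad(j\ge2).
\]
Let $z^dg\in\V$ be a non-zero homogeneous element of the highest degree. By Step~1, $d\ge1$. This element is annihilated by all $\Theta_j$ with $j\ge1$, that is,
\[
f^{(1)}g_q=d\,p\,g,\qquad f^{(j)}g_q=0\quad(j\ge2).
\]
Hence $f^{(1)}\ne0$, $f^{(j)}=0$ for $j\ge2$, and $g$ is unique up to a factor from $K$. It follows that $g_p\in Kg$, so $f^{(1)}/p$ does not depend on $p$. The same argument with the $x$-integrals shows that $f^{(1)}/q$ does not depend on $q$. Thus $f^{(1)}=kpq$, where $k\neq0$ contains no derivatives.

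The element $\Theta_1^jq=k(k-1)\cdots(k-j+1)(pz)^jq$ must vanish for $j>d$, so $k$ is a positive integer. We may now take $g=q^{d/k}$. The inclusion $\Theta_0g\in Kg$ shows that $f^{(0)}/q$ does not depend on $q$. By symmetry, $f^{(0)}/p$ does not depend on $p$. This proves \eqref{fk}.

\medskip
\emph{Step 3: we have}
\begin{equation}\label{three}
f=pq\Big(\frac1{u-v}+\frac1{u-\tilde u}\Big),\qquad \tilde u=v,\quad\text{or}\quad \tilde u=\sigma(u),\quad\text{or}\quad\tilde u=\varphi(x,y,t),
\end{equation}
\emph{where $\sigma\ne\mathrm{id}$ is a M\"obius involution with constant coefficients.}

Choose $E(x,y,t,u)\neq0$ with $E_u=bE$, and put $G=(u-v)^kE$. This time replace $u_x,u_{xx},\dots$ by $c,Dc,\dots$ with $c=p/G$. The coefficient of $q$ in $D_y$ becomes $\pa_u$. So the $y$-integrals lie in the field $K\subset\F$ of functions not containing $u$. Put $\nabla=D+\alpha v_x$. By \eqref{lin} for $v$, the $K$-span $\V$ of the $\nabla^j1$ is finite-dimensional.

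The controls are $c$, $v_x$ and all unknowns other than $u$ and $v$. Hence $\V$ is preserved by $\pa_t$, by $[\pa_c,\nabla]=G\pa_u$ and by $[\pa_{v_x},\nabla]=\pa_v+\alpha$. It is then also preserved by the remaining term $\pa_x$ of $\nabla$.

Let $\mathfrak g$ be the Lie algebra over $K$ of the fields $h\pa_u$ such that $h\pa_u+h_0$ preserves $\V$ for some $h_0$. Such an operator is determined by its values on $1,\alpha\in\V$, so $\mathfrak g$ is finite-dimensional. It is closed under differentiation in $x$, $t$ and $v$. Therefore it contains $u^jE\pa_u$ for $0\le j\le k$.

By Lie's theorem \cite{Lie}, near a generic point a finite-dimensional Lie algebra of vector fields on a line lies in the span of $\pa_\zeta,\zeta\pa_\zeta,\zeta^2\pa_\zeta$ for a suitable coordinate $\zeta$. We apply it with all variables except $u$ fixed at generic values. It gives $\dim\mathfrak g\le3$, and so $k\le2$.

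If $k=2$, the fields $E\pa_u$, $uE\pa_u$, $u^2E\pa_u$ form a basis of $\mathfrak g$. Their commutators include $E^2\pa_u$ and $u^2E^2\pa_u$. So both $E$ and $u^2E$ are polynomials in $u$ of degree at most two. Hence $b=0$, which is the case $\tilde u=v$.

If $k=1$, write $E\pa_u=A(\zeta)\pa_\zeta$ and $uE\pa_u=B(\zeta)\pa_\zeta$ with polynomials $A,B$ of degree at most two. Then $u=B/A$ and $E=(AB'-A'B)/A$. In the identity
\[
(AB'-A'B)^2=(A'^2-2AA'')B^2-2(A'B'-AB''-A''B)AB+(B'^2-2BB'')A^2
\]
the three brackets on the right do not depend on $\zeta$. So $P=E^2$ is a polynomial in $u$ of degree at most two, and $b=P_u/(2P)$. If $P$ has a double root $\varphi$ on the projective line, then $b=1/(u-\varphi)$.

Otherwise $E$ is irrational in $u$. Then $E\pa_u$, $uE\pa_u$ and their commutator $E^2\pa_u$ form a basis of $\mathfrak g$. Since $E_x\pa_u$ and $uE_x\pa_u$ lie in $\mathfrak g$, the rational functions $E_x/E$ and $uE_x/E$ are both affine in $u$. Hence $b_x=0$. In the same way $b_t=0$, and the $x$-integrals give $b_y=0$. So we may take $P=\lambda u^2+2\mu u+\kappa$ with constant coefficients and $\mu^2\ne\lambda\kappa$. Then $b=1/(u-\sigma(u))$ for the involution $\sigma(u)=-(\mu u+\kappa)/(\lambda u+\mu)$.

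\medskip
\emph{Step 4: the inner equations and the boundary values.} If the equation for $u$ is inner, it depends on $t$. By \eqref{three} we then have $\tilde u=\varphi(x,y,t)$ with $\varphi_t\ne0$. Taking $\varphi$ as a new unknown in place of $t$ turns this equation into $(E6)$ and preserves the form \eqref{chain}. Proceeding in both directions, we make all inner equations $(E6)$.

By \eqref{three}, the left end is now either a \emph{reflection}, $u_0=u_2$ or $u_0=\sigma(u_1)$, or is given by $u_0=\varphi(x,y)$. The right end is similar. All right-hand sides are linear and homogeneous in the $q_n$. Therefore $\pa_y\in\Lc$, and the $y$-integrals do not contain $y$. For $u_0=\varphi$, Lemma~3 with $v=u_1$ and $W=\pa_y$ gives
\[
\frac{\varphi_{xy}}{(u_1-\varphi)^2}+\frac{2\varphi_x\varphi_y}{(u_1-\varphi)^3}=0 .
\]
Hence $\varphi_x\varphi_y=0$. Every $\sigma$ is conjugate to $u\to-u$. So we arrive at $(A)$, $(B)$ or $(C)$, unless both ends are reflections.

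\medskip
\emph{Step 5: two reflections are impossible.} Repeated reflection extends the system to a solution $u_n$, $n\in\mathbb Z$, of $(E6)$. Each $u_n$ is a constant M\"obius image of one unknown $u_{\langle n\rangle}$. The index $\langle n\rangle$ runs back and forth through $1,\dots,m$, with least period $M\in\{2m-2,2m-1,2m\}$. The shift $n\to n+M$ acts by a single M\"obius transformation, which we may assume to fix $\infty$. Then $a_n$ and $b_n$ are $M$-periodic.

Let $T$ be the shift in $n$. Write the operators of \eqref{Lax} as
\[
\A=a(T-1)=\sum_ip_i\A_i,\qquad \B=b(1-T^{-1})=\sum_iq_i\B_i ,
\]
and write $D_y=\pa_y+\sum q_iY_i$. The coefficient of $T$ in $\A_i$, and that of $T^{-1}$ in $\B_i$, is non-zero exactly at the sites with $\langle n\rangle=i$. We use the following observation.

\smallskip
$(*)$ Let $\varepsilon=\pm1$, and let $\lambda^{(i)}$ be $M$-periodic sequences with these supports. If an $M$-periodic operator $\mu T^{-j}\ne0$ commutes with all $\lambda^{(i)}T^\varepsilon$, then $M$ divides $j$ and $\mu$ does not depend on $n$.
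\smallskip

Indeed, we have $\lambda_n^{(i)}\mu_{n+\varepsilon}=\mu_n\lambda^{(i)}_{n-j}$. Summing over $i$ shows that $\mu$ has no zeros. Hence $\langle n-j\rangle=\langle n\rangle$, so $M$ divides $j$, and then $\mu_{n+\varepsilon}=\mu_n$.

For a periodic difference operator $R$, let $R^\circ$ be obtained by subtracting from the coefficient of each $T^{jM}$ its mean over a period. The subtracted part commutes with all periodic difference operators. Every commutator $R$ of such operators satisfies $R^\circ=R$.

Let $\widehat\Lc$ be the $\F$-span of the operators $\widehat Y_i=Y_i-\B_i$ and of their iterated commutators. Its elements have the form $X+R$, where $X\in\Lc$ and $R$ is a polynomial in $T^{-1}$. The compatibility of \eqref{Lax} gives $[D-\A,\widehat Y_i]=-\alpha_ip_i\widehat Y_i$. So $\widehat\Lc$ is invariant under $\nabla=\operatorname{ad}(D-\A)$.

We claim that $X=0$ implies $R^\circ=0$. Fix $d$, and let $\V$ consist of the $R^\circ$ for all $R\in\widehat\Lc$ with zero vector part and of degree at most $d$ in $T^{-1}$. This $\F$-space is finite-dimensional and $\nabla$-invariant, and the $p_i$ are controls. So $\V$ is invariant under $[\pa_{p_i},\nabla]=\pa_{u_i}-\operatorname{ad}\A_i$.

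Suppose that $\V\ne0$. Let $T^{-j}$ be the highest power of $T$ occurring in $\V$, and let $\mu T^{-j}\ne0$ be the corresponding term of some element. Since $T^{1-j}$ does not occur, this term commutes with the terms containing $T$ in all the $\A_i$. By $(*)$, $M$ divides $j$ and $\mu$ does not depend on $n$. Its mean is zero, so $\mu=0$. This contradiction proves the claim.

Thus $R^\circ$ is a linear function of $X$. Since $\dim\Lc<\infty$, the degrees of all the $R^\circ$ in $T^{-1}$ are bounded. Now let $\B_i^-$ be the term of $-\B_i$ containing $T^{-1}$. In a commutator of $l$ operators $\widehat Y_i$, the term with $T^{-l}$ is the same commutator of the $\B_i^-$. It is not changed by passing to $R^\circ$, so it vanishes for large $l$.

Take a non-zero commutator $\mu T^{-l}$ of the $\B_i^-$ of maximal length $l\ge1$. It commutes with all the $\B_i^-$. By $(*)$, $M$ divides $l$ and $\mu$ does not depend on $n$. But then $l\ge2$, so $\mu$ has zero mean and vanishes. This contradiction completes the proof of Theorem~4. \qed

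\section{On the reductions of the lattice $(E7)$}

The lattices $(E6)$ and $(E7)$ are related by the point transformation
\begin{equation}\label{pt}
u_n=e^{-2(x+y)}\,\frac{1+v_n}{1-v_n}.
\end{equation}
We do not claim this equivalence as new; to our recollection it was noticed by R.\,N.~Garifullin. To verify it, put $w_n=\frac12\log u_n$, so that $v_n=\tanh(x+y+w_n)$. Then $(E6)$ becomes
\[
w_{n,xy}=w_{n,x}w_{n,y}\big(\coth(w_n-w_{n-1})+\coth(w_n-w_{n+1})\big)=w_{n,x}w_{n,y}\big((1-v_n^2)\alpha_n(v)+2v_n\big).
\]
We also have $v_{n,x}+v_n^2-1=(1-v_n^2)w_{n,x}$, and similarly for $y$. Substituting these relations into
\[
v_{n,xy}=(1-v_n^2)\big(w_{n,xy}-2v_n(1+w_{n,x})(1+w_{n,y})\big)
\]
gives $(E7)$.

Theorems 2--4 allow explicit dependence on $x$ and $y$, so they carry over to $(E7)$. A boundary value $v_0(x,y)$ is admissible exactly when $v_{0,y}+v_0^2=1$ or $v_{0,x}+v_0^2=1$. The condition $u_0=\sigma(u_1)$ is autonomous in terms of $v$ exactly when $\sigma$ commutes with all dilations, that is, when $\sigma(u)=-u$. By \eqref{pt} this means $v_0=1/v_1$. We obtain the following complement to the results of \cite{HS}.

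\medskip
{\bf Corollary 2.} {\it Let $m\ge3$. A reduction of $(E7)$ of the form \eqref{chain} with autonomous end equations is Darboux integrable if and only if these equations are obtained from $(E7)$ by conditions
\[
v_0\in\{1,\,-1,\,v_2,\,1/v_1\},\qquad v_{m+1}\in\{1,\,-1,\,v_{m-1},\,1/v_m\},
\]
at least one of which is a constant. In each characteristic direction there is a basis of integrals of orders $1,2,\dots,m$ if both are constants, and of orders $1,3,\dots,2m-1$ otherwise.}

\end{document}
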